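\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\def\eop{\hspace*{\fill}{\footnotesize$\blacksquare$}}

\title[Frohardt's question and Gauss sums]{Frohardt's question on $2$-groups,
Gauss sums and cyclic STGQs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite group with a Kantor family whose members are elementary
abelian, and suppose that for two members $A \ne B$ the subgroup $A^* \cap B^*$
is central with abelian quotient. Frohardt asked in 1988 whether the center of
$K$ can have exponent $4$, and Thas answered that it cannot. We prove this
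directly from the axioms, in about a page, by adding up an odd number of Gauss
sums of equal absolute value. The same coordinates also give a short proof of
Thas's classification of cyclic skew translation quadrangles of order $(t,t)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kantor families, introduced in \cite{Kantor}, describe elation generalized
quadrangles in terms of subgroups of a group. In his work on the question of
which finite groups admit such a family, Frohardt \cite{Fro} singled out the
following condition on a group $K$ with Kantor family $(\mF,\mF^*)$:
\begin{itemize}
\item[(F)] there are $A \ne B$ in $\mF$ such that $A^* \cap B^*$ lies in the
center $Z(K)$ and $K/(A^* \cap B^*)$ is abelian.
\end{itemize}

\begin{theorem}[Frohardt \cite{Fro}]
\label{Fro88}
A finite group $K$ with a Kantor family satisfying {\rm (F)} belongs to one of
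three classes:
\begin{itemize}
\item[(1)] the members of $\mF$ are elementary abelian, and so is $Z(K)$;
\item[(2)] the members of $\mF$ have exponent $4$, and $Z(K)$ is an elementary
abelian $2$-group;
\item[(3)] the members of $\mF$ are elementary abelian $2$-groups, and $Z(K)$
has exponent $4$.
\end{itemize}
\end{theorem}

Frohardt left open whether the last two classes contain any groups. Examples in
class (2) were found by Rostermundt \cite{Roster} and Thas \cite{Basic}.
Class (3) was settled by Thas \cite{Thas}, and it is his theorem that we
reprove.

\begin{theorem}
\label{main}
Let $K$ be a finite group with a Kantor family $(\mF,\mF^*)$, of any type
$(s,t)$, which satisfies {\rm (F)}. If the members of $\mF$ are elementary
abelian $2$-groups, then so is $Z(K)$. In particular, class {\rm (3)} is empty.
\end{theorem}

The proof in \cite{Thas} passes to the quadrangle and applies Benson's
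congruence to reduce to skew translation generalized quadrangles (STGQs) of even
order $(t,t)$. It then combines a result of Hachenberger \cite{H}, a count of
centralizers, a structural result from Ott's paper \cite[Corollary 4.5]{Ott},
and the classification of the quadrangles of orders $2$ and $4$.

Once the reduction has been made, one can also finish with the work of Feng
\cite{Feng}. Building on \cite{Ott}, he proved Payne's conjecture that every
STGQ of even order $(t,t)$ has an abelian elation group. The step that matters
for class (3) is in \cite[Section 2.2]{Feng}. There Ott's lemmas and the
structure of $2$-groups with Frattini subgroup of order $2$ produce a quotient
which is a central product of an extraspecial group and a cyclic group of order
$4$. A nonlinear character of this quotient is then shown to have multiplicity
$(t+1)/2$ in a character of $K$ constructed from a $4$-dimensional subalgebra of
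the group ring.

The proof below needs no geometry, no reduction to $s = t$, no nonlinear
characters and no small cases, and it quotes no result on Kantor families. Its
tools are the characters of finite abelian groups and factorization in $\Z[i]$.
If $A^* \cap B^*$ had a character of order $4$, each of the $t - 1$ members of
$\mF$ other than $A$ and $B$ would yield a Gaussian integer of norm $s$. We show
that $t - 1$ is odd and that these Gaussian integers add up to a multiple of
$s$. This is impossible when $s > 1$ is a power of $2$.

\begin{remark}
Feng's argument is the closest to ours: it too ends in a parity obstruction
attached to a character of order $4$, and our step ``$s$ divides $t$'' is a
special case of his analysis of linear characters
\cite[Section 2.1]{Feng}. Our coordinates are modelled on the usual description
of the Kantor families of flock quadrangles, and for $s = t$ a form of Lemma
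\ref{coord}(ii) appears in \cite[Section 4.2]{Thas}. The sums we use are Gauss
sums of $\Z/4\Z$-valued quadratic forms, whose absolute value is classical (see
Brown \cite{Brown}). Adding an odd number of character sums of equal absolute
value to obtain a $2$-adic obstruction is also the idea behind Nyberg's bound
for perfect nonlinear functions \cite{Nyberg}.
\end{remark}

\subsection*{Organization}

Section \ref{defs} contains the definitions. Section \ref{prep} sets up
coordinates on $K$, and Theorem \ref{main} is proved in section \ref{sol}.
Section \ref{cyclic} is a supplement, in which we recover the classification of
cyclic STGQs from \cite{Thas}. We do not reprove the theorem of Ott and Feng on
general STGQs, and we do not use it.

\section{Definitions and notation}
\label{defs}

\subsection{Kantor families}

Let $K$ be a group of order $s^2t$, with $s, t \geq 2$. A {\em Kantor family} of
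type $(s,t)$ in $K$ consists of a set $\mF$ of $t + 1$ subgroups of order $s$
and a set $\mF^* = \{ C^* \mid C \in \mF \}$ of subgroups of order $st$, with
$C \leq C^*$, such that
\begin{itemize}
\item[(K1)] $CD \cap E = \{1\}$ for distinct $C, D, E \in \mF$;
\item[(K2)] $C \cap D^* = \{1\}$ for distinct $C, D \in \mF$.
\end{itemize}

\subsection{Notation}

Given $A \ne B$ in $\mF$, we put
\[
\mS := A^* \cap B^*, \qquad \mF_0 := \mF \setminus \{A,B\}.
\]
Thus $|\mF_0| = t - 1$. When (F) is assumed, $A$ and $B$ are the members it
provides. Commutators are $[g,h] = g^{-1}h^{-1}gh$. A {\em character} of a
finite abelian group is a homomorphism to $\mathbb{C}^\times$; recall that the
values of a nontrivial character add up to $0$.

\section{Preliminary properties}
\label{prep}

\subsection{Coordinates}

This subsection applies to every Kantor family. By (K2) and a comparison of
orders, $K = AB^*$. Hence $K = A^*B^*$ and $|\mS| = t$. Since $\mS$ meets $A$
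and $B$ trivially, $A^* = A\mS$ and $B^* = \mS B$. So each element of $K$ is
uniquely a product $azb$ with $a \in A$, $z \in \mS$ and $b \in B$.

Let $C \in \mF_0$. By (K2), $C$ has exactly one element in each coset $aB^*$
with $a \in A$. We write this element as
\[
a \cdot z_C(a) \cdot b_C(a), \qquad z_C(a) \in \mS, \quad b_C(a) \in B.
\]
Note that $z_C(1) = 1$.

\begin{lemma}
\label{coord}
{\rm (i)} For each $C \in \mF_0$, the map $a \mapsto b_C(a)$ is a bijection
from $A$ to $B$.

{\rm (ii)} For each $a \ne 1$ in $A$, the map $C \mapsto z_C(a)$ is a bijection
from $\mF_0$ to $\mS \setminus \{1\}$.
\end{lemma}

{\em Proof.}\quad
(i) By (K2), $C$ also has exactly one element in each coset $A^*b$ with
$b \in B$.

(ii) Let $C \ne D$ be in $\mF_0$, and let $c \in C$ and $d \in D$ be their
elements in $aB^*$. Both are nontrivial, because $a \ne 1$. If $z_C(a) = 1$,
then $c \in AB \cap C$, contrary to (K1). If $z_C(a) = z_D(a)$, then
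$c^{-1}d \in CD \cap B = \{1\}$, so that $c = d \in C \cap D$, contrary to (K2).
The map is therefore an injection between two sets of size $t - 1$. \eop

\subsection{The product rule}

Now assume (F). All commutators lie in the central subgroup $\mS$, so $[g,h]$ is
multiplicative in each variable. Moreover,
\[
(azb)(xz'b') = ax \cdot zz'[b,x] \cdot bb'
\qquad (a,x \in A;\ z,z' \in \mS;\ b,b' \in B).
\]
As each $C \in \mF_0$ is closed under multiplication, we get
\begin{equation}
\label{rule}
z_C(ax) = z_C(a)\,z_C(x)\,[b_C(a),x] \qquad (a,x \in A).
\end{equation}

\section{Proof of the main theorem}
\label{sol}

Assume the hypotheses of Theorem \ref{main}, and write $s = 2^n$ with
$n \geq 1$. For $a \in A$ and $b \in B$ we have $[b,a]^2 = [b,a^2] = 1$. Putting
$x = a$ in \eqref{rule} therefore gives
\begin{equation}
\label{square}
z_C(a)^2 = [b_C(a),a].
\end{equation}
By Lemma \ref{coord}(ii), it follows that $z^4 = 1$ for all $z \in \mS$.

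Suppose, for a contradiction, that $w^2 \ne 1$ for some $w \in \mS$. Choose a
character $\chi$ of $\mS$ with $\chi(w^2) \ne 1$. Then $\chi$ and $\chi^2$ are
nontrivial, and $\chi$ takes its values in $\{\pm 1, \pm i\}$.

For $C \in \mF_0$ and a nontrivial character $\psi$ of $\mS$, define
\[
G_C(\psi) := \sum_{a \in A} \psi\big(z_C(a)\big).
\]
We sum over $C$. The element $a = 1$ contributes $t - 1$, and by Lemma
\ref{coord}(ii) each of the other $s - 1$ elements of $A$ contributes
$\sum_{z \in \mS \setminus \{1\}} \psi(z) = -1$. Hence
\begin{equation}
\label{total}
\sum_{C \in \mF_0} G_C(\psi) = t - s.
\end{equation}

\subsection*{Step 1: $s$ divides $t$}

The character $\chi^2$ takes the value $1$ on every $[b,a]$. By \eqref{rule},
$a \mapsto \chi^2(z_C(a))$ is then a character of $A$, so $G_C(\chi^2)$ is $0$
or $s$. Now apply \eqref{total} with $\psi = \chi^2$.

\subsection*{Step 2: $|G_C(\chi)|^2 = s$ for every $C \in \mF_0$}

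By \eqref{rule} and Lemma \ref{coord}(i),
\[
|G_C(\chi)|^2
= \sum_{x \in A}\sum_{a \in A} \chi\big(z_C(ax)\big)\,
  \overline{\chi\big(z_C(a)\big)}
= \sum_{x \in A} \chi\big(z_C(x)\big) \sum_{b \in B} \chi\big([b,x]\big).
\]
The term with $x = 1$ equals $s$. If $x \ne 1$, Lemma \ref{coord}(ii) gives
$D \in \mF_0$ with $z_D(x) = w$, and then $\chi([b_D(x),x]) = \chi(w^2) \ne 1$
by \eqref{square}. So $b \mapsto \chi([b,x])$ is a nontrivial character of $B$,
and the inner sum vanishes.

\subsection*{Step 3: the contradiction}

In $\Z[i]$ the element $\pi = 1 + i$ is prime and $2 = -i\pi^2$. By Step 2,
$G_C(\chi)$ is a Gaussian integer of norm $2^n$. Hence
$G_C(\chi) = \pi^n u_C$ with $u_C \in \{\pm 1, \pm i\}$, and \eqref{total} reads
\[
\pi^n \sum_{C \in \mF_0} u_C = t - s.
\]
By Step 1 the right side is divisible by $2^n$, hence by $\pi^{n+1}$. So $\pi$
divides $\sum_C u_C$. But every $u_C$ is congruent to $1$ modulo $\pi$, and $t$
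is even by Step 1, so
\[
\sum_{C \in \mF_0} u_C \equiv t - 1 \equiv 1 \pmod{\pi}.
\]
This contradiction shows that $z^2 = 1$ for all $z \in \mS$.

\medskip
Finally, let $g = azb$ be an element of $Z(K)$. Then $ab$ is central, so $a$
commutes with $b$, and $g^2 = a^2z^2b^2 = 1$. Theorem \ref{main} is proved. \eop

\begin{remark}
Under (F), the center cannot have exponent $4$ either when the members of $\mF$
are elementary abelian $p$-groups with $p$ odd. Indeed, iterating \eqref{rule}
gives
\[
1 = z_C(a^p) = z_C(a)^p\,[b_C(a),a]^{p(p-1)/2} = z_C(a)^p .
\]
So $\mS$ has exponent $p$ by Lemma \ref{coord}(ii), and $|K| = s^2t$ is odd.
\end{remark}

\section{Cyclic STGQs}
\label{cyclic}

We no longer assume (F). An STGQ $(\Gamma,K)$ of order $(t,t)$ corresponds to a
Kantor family of type $(t,t)$ for which $K$ has a normal subgroup $\mS$ of order
$t$ with $C^* = C\mS$ for all $C \in \mF$ \cite[8.2.2]{PT}. The group $\mS$
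consists of the symmetries about the elation point, and it equals
$A^* \cap B^*$ for all $A \ne B$ in $\mF$. In this section only, we quote three
known facts, in which $\mW(t)$ denotes the symplectic quadrangle.
\begin{itemize}
\item[(a)] For an STGQ of even order $(t,t)$, the group $K$ is a $2$-group, and
$K/\mS$ and the members of $\mF$ are elementary abelian \cite[Lemma 4.1]{BGS}.
\item[(b)] Every STGQ of odd order $(t,t)$ is isomorphic to $\mW(t)$
\cite[Theorem 1.1]{BGS}.
\item[(c)] The only generalized quadrangle of order $(2,2)$ is $\mW(2)$
\cite[5.2.3]{PT}.
\end{itemize}
The proof of the next theorem in \cite{Thas} also relies on the computer-aided
classification in \cite{BGS} for $t = 8$, which is not needed here.

\begin{theorem}[Thas \cite{Thas}]
If $(\Gamma,K)$ is an STGQ of order $(t,t)$ with $\mS$ cyclic, then $t$ is prime
and $\Gamma \cong \mW(t)$.
\end{theorem}

{\em Proof.}\quad
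The symmetries about a point of $\mW(t)$ form an elementary abelian group. So by
(b) and (c) it suffices to exclude even $t \geq 4$. For such $t$ we have (a).

Define the homomorphism $r : K \to (\Z/t\Z)^\times$ by $g^{-1}zg = z^{r(g)}$ for
$z \in \mS$. It is trivial on $\mS$, so $r(g)^2 = 1$ for all $g$. The subgroup
$K_0 = \{ g \mid r(g) \equiv 1 \bmod 4 \}$ contains $\mS$ and has index at most
$2$. We claim that it contains a member $B$ of $\mF$. The $t + 1$ groups
$C^*/\mS$ partition the nontrivial elements of $K/\mS$. If none of them lay in
$K_0/\mS$, counting the nontrivial elements of $K_0/\mS$ would give
$t^2/2 - 1 = (t+1)(t/2 - 1)$, which is false.

Take any $A \ne B$ in $\mF$, and use the coordinates of Lemma \ref{coord}. For
$x \in A$ and $C \in \mF_0$, put $z = z_C(x)$ and $b = b_C(x)$. Since
$xzb \in C$,
\begin{equation}
\label{twist}
1 = (xzb)^2 = z^{r(x) + r(b)}(xb)^2.
\end{equation}
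There are fewer than $t = |A|$ square roots of $1$ modulo $t$, so some $a \ne 1$
in $A$ has $r(a) = 1$. For $b \in B$, the element $(ab)^2 \in \mS$ is both
inverted and centralized by $a$, whence $(ab)^4 = 1$. Take $x = a$ in
\eqref{twist}. As $1 + r(b) \equiv 2 \bmod 4$, we get $z_C(a)^4 = 1$ for all
$C \in \mF_0$. By Lemma \ref{coord}(ii) this forces $t = 4$, and so $B$
centralizes $\mS$.

If $A$ centralizes $\mS$ too, then (F) holds, contrary to Theorem \ref{main}.
Otherwise $A$ is generated by its two elements $x$ with $r(x) = -1$. By
\eqref{twist}, such an $x$ commutes with $b_C(x)$ for each of the three
$C \in \mF_0$. These three elements of $B$ are distinct: if $b_C(x) = b_D(x)$
with $C \ne D$, the element of $D$ in $xB^*$ would lie in $\mS C = C^*$,
contrary to (K2). They therefore generate $B$, so $A$ centralizes $B$. Now
\eqref{twist} with $x = a$ gives $z_C(a)^2 = 1$ for all $C \in \mF_0$. By Lemma
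\ref{coord}(ii), this is impossible in a cyclic group $\mS$ of order $4$. \eop

\begin{thebibliography}{99}

\bibitem{BGS}
J. Bamberg, S. P. Glasby and E. Swartz,
AS-configurations and skew-translation generalised quadrangles,
{\em J. Algebra} {\bf 421} (2015), 311--330; arXiv:1405.5063.

\bibitem{Brown}
E. H. Brown, Jr.,
Generalizations of the Kervaire invariant,
{\em Ann. of Math.} {\bf 95} (1972), 368--383.

\bibitem{Feng}
T. Feng,
On finite generalized quadrangles of even order,
{\em Adv. Math.} (2023). Section numbers refer to arXiv:2206.11437.

\bibitem{Fro}
D. Frohardt,
Groups which produce generalized quadrangles,
{\em J. Combin. Theory Ser. A} {\bf 48} (1988), 139--145.

\bibitem{H}
D. Hachenberger,
Groups admitting a Kantor family and a factorized normal subgroup,
{\em Des. Codes Cryptogr.} {\bf 8} (1996), 135--143.

\bibitem{Kantor}
W. M. Kantor,
Generalized quadrangles associated with $G_2(q)$,
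{\em J. Combin. Theory Ser. A} {\bf 29} (1980), 212--219.

\bibitem{Nyberg}
K. Nyberg,
Perfect nonlinear S-boxes,
in {\em Advances in Cryptology, EUROCRYPT '91},
Lecture Notes in Comput. Sci. {\bf 547}, Springer, 1991, 378--386.

\bibitem{Ott}
U. Ott,
On AS-configurations, skew-translation generalised quadrangles of even order and
a conjecture of Payne,
{\em J. Algebra} (2021). Cited as reported in \cite{Feng} and \cite{Thas}.

\bibitem{PT}
S. E. Payne and J. A. Thas,
{\em Finite Generalized Quadrangles}, second edition,
European Mathematical Society, Z\"urich, 2009.

\bibitem{Roster}
R. Rostermundt,
Elation groups of the Hermitian surface $H(3,q^2)$ over a finite field of
characteristic $2$,
{\em Innov. Incidence Geom.} {\bf 5} (2007), 117--128.

\bibitem{Basic}
K. Thas,
Some basic questions and conjectures on elation generalized quadrangles, and
their solutions,
{\em Bull. Belg. Math. Soc. Simon Stevin} {\bf 12} (2006), 909--918.

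\bibitem{Thas}
K. Thas,
A question of Frohardt on $2$-groups, skew translation quadrangles of even order
and cyclic STGQs, arXiv:1802.03999.

\end{thebibliography}

\end{document}
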